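# Next-to-leading order in bosonic clusters of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective field theory (EFT) of $^4$He clusters with local Gaussian regulators has been solved numerically through next-to-leading order (NLO) for $N\leqslant15$ atoms over a limited range of cutoffs. We analyze the same interaction for every $N$ and arbitrarily large cutoff. We prove that the effective-range correction per particle is bounded uniformly in both variables, without any four-body force. For each cluster that stays bound, this correction has an infinite-cutoff limit, which is fixed by the cutoff dependence of the leading-order (LO) energy. If the tetramer stays bound, the NLO energy per particle remains uniformly bounded when the calibrated four-body force is included. With these regulators the four-body force therefore supplies an input but cancels no divergence.

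*Introduction.—* Bosons with a large scattering length are described at low energy by contact interactions. Two- and three-body forces enter at LO [1], and the effective range enters perturbatively at NLO. Calculations with separable regulators indicate that the range correction to the tetramer diverges with the cutoff unless a four-body force is added [2,3]. Numerical results for five and six bosons, together with a scaling argument, suggest that no further force is needed at this order [2].

Madeira, Pederiva and van Kolck [4] took this expansion to $N=15$ with local Gaussian regulators and found close agreement with a realistic potential. Their NLO extrapolations use cutoffs $\Lambda$ below $5Q_N$, and below $2.2Q_N$ for $N=15$, where $Q_N=\sqrt{-2mE_N/N}$. Such data cannot decide whether the NLO energy stays finite as $\Lambda\to\infty$, or whether it stays proportional to $N$. Both properties are needed before the EFT is applied to the liquid.

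Existing mathematical results do not cover range corrections. They include zero-range Bose Hamiltonians with a three-body repulsion [5,6] and the stabilization of attractive gases by such a repulsion [7]. Clusters with a three-body hard core or power-law repulsion have been studied numerically [8,9]. Closest to our argument is the relation of Werner and Castin [10], derived for fermions, between the range derivative of the energy and the short-distance wave function. Here we establish a relation of this type for bosons, with an error that is uniform in $N$, and use it to control NLO.

*Theory.—* We set $\hbar=2m=1$, fix a unit of length, and write $\varepsilon=1/\Lambda$. The LO Hamiltonian of Ref. [4] is

$$H_N=-\sum_i\Delta_i+\sum_{i<j}v(r_{ij})+\sum_{i<j<k}W_{ijk},\tag{1}$$

$$v(r)=V_2e^{-r^2/4\varepsilon^2},\qquad W_{ijk}=V_3e^{-\rho_{ijk}^2/2\varepsilon^2},\qquad \rho_{ijk}^2=\tfrac13(r_{ij}^2+r_{ik}^2+r_{jk}^2).$$

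Let $E_N(\varepsilon)$ be the bottom of its spectrum with the center of mass removed. The couplings are fixed by the ground-state energies $E_2=-2\kappa^2<0$ and $E_3=E_{3,\rm ref}<E_2$.

A cluster is *bound* if $E_N$ lies below its breakup threshold $\Sigma_N=\min_k(E_k+E_{N-k})$. It then has a unique positive normalized ground state $\psi_N$, in which all averages $\langle\cdot\rangle$ are taken. NLO corrections are defined for bound clusters. A cluster *stays bound* if $\liminf_{\varepsilon\to0}(\Sigma_N-E_N)>0$. The extrapolated energies of Ref. [4] have this property for all $4\leqslant N\leqslant15$.

Throughout, $C$ and $c$ are positive constants and $\varepsilon<\varepsilon_0$. Unless stated otherwise, $C$, $c$ and $\varepsilon_0$ depend only on the few-body inputs, and not on $N$. All proofs are in the Supplemental Material.

*Leading order.—* Holding the ground-state trimer fixed forces

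$$W=\exp\!\left[(R^2-\rho^2)/2\varepsilon^2\right],\tag{2}$$

where $R(\varepsilon)$ tends to a finite, nonzero length. The three-body force thus becomes a wall of radius $R$ and thickness $O(\varepsilon^2)$. Our NLO estimates give the following error bound at LO.

**Theorem 1.** For every $N$ the limit $E_N(0)$ exists, and

$$|E_N(\varepsilon)|\leqslant CN,\qquad |E_N(\varepsilon)-E_N(0)|\leqslant CN\varepsilon.\tag{3}$$

Since $E_N$ is subadditive, the bulk energy $\lim_NE_N/N$ exists. Its cutoff error is also $O(\varepsilon)$.

*Next-to-leading order.—* Once the dimer energy is held fixed, the two NLO pair terms of Ref. [4] combine into a multiple of $\partial_\varepsilon v$, taken at constant $\kappa$. The NLO interaction is therefore

$$V^{\rm NLO}=t\sum\partial_\varepsilon v+\lambda_3\sum W+\lambda_4\sum G,\qquad G_{ijkl}\propto e^{-(r_{ij}^2+\dots+r_{kl}^2)/4\varepsilon^2}.\tag{4}$$

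Matching the effective range $r_0$ gives $t\to r_0/b$, where $b\varepsilon$ is the asymptotic effective range of $v$ ($b\simeq2.87$ [4]). The theorems use only that $t$ converges. Define

$$P_N=\Big\langle\sum\partial_\varepsilon v\Big\rangle,\quad T_N=\varepsilon^{-2}\Big\langle\sum W\Big\rangle,\quad\Gamma_N=\Big\langle\sum G\Big\rangle,\quad S_N=P_N-P_3\frac{T_N}{T_3}.$$

With $\lambda_3$ fixed by the trimer and no four-body force, the first-order shift is $tS_N$. With $\lambda_4$ fixed by the tetramer,

$$E_N^{\rm NLO}=E_N+tS_N+\left(E_{4,\rm ref}-E_4-tS_4\right)\frac{\Gamma_N}{\Gamma_4}.\tag{5}$$

**Theorem 2.** Every bound cluster satisfies

$$|S_N|\leqslant CN,\qquad\left|S_N-\frac{dE_N}{d\varepsilon}\right|\leqslant CN\varepsilon\ln\frac1\varepsilon.\tag{6}$$

If the cluster stays bound, $S_N$ converges as $\varepsilon\to0$, and $E_N(\varepsilon)=E_N(0)+\varepsilon S_N(0)+o(\varepsilon)$.

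**Theorem 3.** If the tetramer stays bound, every bound cluster satisfies

$$\Gamma_N\leqslant CN\,\Gamma_4,\qquad|E_N^{\rm NLO}|\leqslant CN.\tag{7}$$

The difficulty in Theorem 2 is that the positive and negative parts of $P_N$ are each of order $\varepsilon^{-2}$. After they cancel, what remains is the energy density at the contact of two particles. This could still diverge where the pair meets the three-body wall. We show that it does not, using only the kinetic energy of the pair and the inequality $E_N\leqslant E_{N-2}+E_2$. This is why the constants do not depend on $N$.

*Order-by-order convergence.—* Reference [4] fits its LO energies to $E_N^{\rm LO}(\infty)[1+c_1^{\rm LO}Q_N/\Lambda+\dots]$. For clusters that stay bound, Theorem 2 proves the first term of this ansatz. It also ties that term to the next order. With $\hbar$ restored and no four-body force,

$$\lim_{\Lambda\to\infty}(E_N+tS_N)=E_N^{\rm LO}(\infty)\left[1+c_1^{\rm LO}\,\frac{Q_Nr_0}{b\hbar}\right].\tag{8}$$

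A finite correction need not be small. If the fitted $c_1^{\rm LO}=-2.90$ for the tetramer [4] is the asymptotic slope, then $Q_4r_0/\hbar\simeq1.10$ makes the second term in the bracket about $-1.1$. A four-body force would then be needed for accuracy at large cutoff, although not for finiteness.

These results do not contradict Refs. [2,3]. With separable regulators the three-body coupling runs on a limit cycle and does not produce the wall (2). Our results show that the divergence reported there does not carry over to the local regulators of Ref. [4]. We do not claim that the limits are independent of the regulator shape, and the numerical results of Ref. [9] suggest that they are not.

*Conclusion.—* The NLO energy per particle of Ref. [4] is bounded uniformly in cluster size and cutoff, provided the tetramer stays bound. No additional many-body force is needed to keep it finite. The range correction converges separately, to the value (8). Two points remain unproved. We assume binding rather than derive it, and we bound $\Gamma_N/\Gamma_4$ without showing that it converges. Our constants are not explicit, so the asymptotic regime may begin above the cutoffs simulated so far.

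---

# Supplemental Material

Below, $\chi$ is a smooth nonincreasing function equal to 1 on $(-\infty,\frac12]$ and to 0 on $[1,\infty)$. We write $A\asymp B$ for $cB\leqslant A\leqslant CB$.

We use three standard facts [11].

- By the HVZ theorem, the essential spectrum starts at $\Sigma_N$. Hence $E_N\leqslant E_k+E_{N-k}\leqslant0$, and every $E_N$ is a sum of energies of bound clusters.
- A Schrödinger operator with a smooth bounded potential has a positive solution at the bottom of its spectrum.
- For bounded Lipschitz $\Phi$, the localization identity holds:

$$\langle\Phi\psi_N,(H_N-E_N)\Phi\psi_N\rangle=\langle|\nabla\Phi|^2\rangle.\tag{S1}$$

The bound $H_N\geqslant E_N$ holds without symmetry restrictions, because the bosonic and unrestricted spectra have the same bottom.

## Two-body sector

### Leading order

Let $(-2\Delta+v)f=-2\kappa^2f$ with $f>0$ and $rfe^{\kappa r}\to1$. Put $V_2=-2g/\varepsilon^2$, $\tau=r/\varepsilon$, $\sigma=\kappa\varepsilon$ and $rf=e^{-\kappa r}Y(\tau,\sigma)$. Then

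$$Y(\tau)=1-g\int_\tau^\infty\frac{1-e^{-2\sigma(\tau'-\tau)}}{2\sigma}\,e^{-\tau'^2/4}\,Y(\tau')\,d\tau'.$$

The solution of this Volterra equation is analytic in $g$ and $\sigma$. The ground state corresponds to the smallest root $g$ of $Y(0)=0$. The Wronskian identity shows that this root is simple, so $g(\sigma)$ is analytic near $\sigma=0$.

The equation also shows that $Y$ increases with $\tau$, that $Y\asymp\min(\tau,1)$, and that derivatives of $Y$ decay like a polynomial times $e^{-\tau^2/4}$. The function $Y/\tau$ is smooth and positive. In particular, $|f'/f|\leqslant C/\varepsilon$, and $f\asymp1/(r+\varepsilon)$ on bounded sets.

### Next-to-leading order

Let $\eta=\partial_\varepsilon\ln f$ and $b=2\int_0^\infty[1-Y(\tau,0)^2]\,d\tau>0$. Differentiating the equation for $f$ and the integral $\int f^2$ gives

$$f^2\partial_\varepsilon v=2\nabla\!\cdot\!(f^2\nabla\eta),\qquad\varepsilon|\eta|+\varepsilon^2|\eta'|\leqslant Ce^{-\tau^2/5},\qquad\int\eta f^2=-\pi b+O(\varepsilon).\tag{S2}$$

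The NLO pair potential of Ref. [4] is $(V_{2,0}+V_{2,2}\tau^2)e^{-\tau^2/4}$. A vanishing dimer shift leaves a one-dimensional family, which contains $\partial_\varepsilon v$ by (S2). This proves the form (4).

By Bethe's formula, the effective range of $v$ is $r_e=\varepsilon\,b(\sigma)$, with $b(\sigma)$ smooth and $b(0)=b$. First-order matching gives $t=(r_0-r_e)/\partial_\varepsilon r_e\to r_0/b$.

The form (4) implies $V_{2,0}/V_{2,2}\to-4$, in agreement with the ratio $0.11020/(-0.02756)$ tabulated in Ref. [4]. The size of those entries corresponds to $t\simeq1.9\,r_0/b$. We have not traced this difference, which does not affect the theorems.

## Three-body sector

### Removing the pair singularities

Take $\ell\leqslant R/2$. Define $\tilde f$ by $(\ln\tilde f)'=\chi_\ell f'/f$, with $\chi_\ell(r)=\chi(r/\ell)$ and $\tilde f=1$ for $r\geqslant\ell$. Let $F=\prod_{i<j}\tilde f(r_{ij})$. As in the Dirichlet-form construction of Ref. [5], integration by parts gives

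$$\langle Fu,H_NFu\rangle=\int F^2\Big[|\nabla u|^2+\Big(\sum U+\sum\widetilde W\Big)u^2\Big],\tag{S3}$$

$$U=\chi_\ell E_2+(1-\chi_\ell)v+2\chi_\ell(1-\chi_\ell)(f'/f)^2-2\chi_\ell'f'/f.$$

For fixed $\ell$, $U$ converges uniformly as $\varepsilon\to0$ and obeys $|U|\leqslant Ce^{-r}$.

The difference $\widetilde W-W$ consists of the terms $-2\nabla_i\ln\tilde f(r_{ij})\cdot\nabla_i\ln\tilde f(r_{ik})$. They are $O(\varepsilon^{-2})$ and vanish unless $\rho^2\leqslant2\ell^2\leqslant R^2/2$, where $W\geqslant e^{R^2/4\varepsilon^2}$. Thus $\widetilde W\geqslant W/2$ everywhere, and $\widetilde W=W$ for $\rho^2>R^2/2$.

### Thomas collapse and calibration

For the moment, treat $R$ in (2) as a free parameter.

For large $R$, take $\ell=R/2$. Among three particles, either at most one pair is closer than $\ell$, or $W$ dominates. Equation (S3) then gives $E_3\geqslant E_2-C(\kappa+1/R)/R-o(1)$.

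For small $R$, use Efimov's solution at $\kappa=\varepsilon=0$ [12]. His hyperangular function $\varphi_0$ makes $\rho^{-2}h(\ln\rho)\varphi_0$ satisfy the resonant contact condition. The energy of this state is proportional to $\int(h'^2-s_0^2h^2)$, with $s_0\simeq1.006$. It is negative for a suitable smooth, compactly supported $h$.

Choose $R$ below the support and divide this state by $F|_{\kappa=\varepsilon=0}$. The quotient $u$ is Lipschitz, and the contact condition removes the boundary terms at $r_{ij}=0$ in (S3). Now shrink $u$, $R$ and $\ell$ by a factor $\lambda$. Dominated convergence in (S3) gives $\limsup_{\varepsilon\to0}E_3\leqslant\lambda^{-2}[-c+O(\kappa\lambda)]$.

The energy $E_3$ is continuous and nondecreasing in $V_3$, and strictly increasing while the trimer is bound. Hence, for small $\varepsilon$, the calibration has a unique solution. It has the form (2), with $R$ in a fixed interval $[R_1,R_2]\subset(0,\infty)$. From now on, $\ell=\min(1,R_1/100)$.

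## Clusters of any size

### Local density

**Lemma 1.** For each fixed integer $k\geqslant1$ and $\lambda>0$, every bound cluster obeys

$$\Big\langle\sum_{i_0,\dots,i_k}e^{-\lambda(r_{i_0i_1}+\dots+r_{i_0i_k})}\Big\rangle\leqslant CN,\qquad|E_N|\leqslant CN,\qquad\Big\langle\sum W^k\Big\rangle\leqslant CN\varepsilon^{4-4k}.\tag{S4}$$

*Proof.* Let $\mathcal J$ be any set of particles at distance at least $\ell$ from particle $i$. We first show that

$$\sum_{k\in\mathcal J}|v(r_{ik})|\leqslant e^{-c/\varepsilon^2}\Big(1+\sum_{k<l\in\mathcal J}W_{ikl}\Big).\tag{S5}$$

Put $a_k=e^{-r_{ik}^2/4\varepsilon^2}$, so that $|v(r_{ik})|\leqslant e^{-c/\varepsilon^2}a_k^{9/10}$. Divide space into cubes of diameter $\ell$, and order the particles of $\mathcal J$ in each cube by their distance from $i$. If $k$ has $j\geqslant1$ predecessors $l$, each of them has $W_{ikl}\geqslant a_k^{4/3}$. Young's inequality gives

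$$a_k^{9/10}\leqslant j\,a_k^{4/3}+j^{-3/2}a_k^{1/4}.$$

The last term is summable over $j$ and over cubes. So is the contribution of the first particle in each cube. This proves (S5).

Let $\Theta_i=\sum_{k<l}W_{ikl}$, and let $\nu'$ count the other particles within $2\ell$ of $i$. Then $\Theta_i\geqslant e^{c/\varepsilon^2}\nu'(\nu'-1)$. Since $H_{N-1}\geqslant E_N$, (S5) implies

$$H_N-E_N\geqslant\tfrac12\Theta_i-C\varepsilon^{-2}.\tag{S6}$$

Insert $\Phi=\nu^k$ in (S1), where $\nu=1+\sum_{j\ne i}\chi(r_{ij}/2\ell)$. This gives

$$\big\langle\nu^{2k}\big(\tfrac12\Theta_i-C\varepsilon^{-2}-C\nu'^2\big)\big\rangle\leqslant0.$$

The factor in parentheses exceeds $\varepsilon^{-2}$ when $\nu'\geqslant2$. Otherwise it exceeds $-C\varepsilon^{-2}$, and $\nu\leqslant2$. Hence $\langle\nu^{2k}\rangle\leqslant C$. Each fixed power of the cube occupations, summed over cubes, therefore has mean at most $CN$. Hölder's inequality gives the first bound in (S4).

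Equation (S3) now yields $|E_N|+\langle\sum W\rangle\leqslant CN$. Finally, take $\Phi=W^{k/2}$ for one triple in (S1) and use (S6). Then $\langle W^{k+1}\rangle\leqslant C\varepsilon^{-4}\langle(1+\rho^2)W^k\rangle$. Since $\rho^2W^k\leqslant CW^k+Ce^{-\rho}$, the last bound follows by induction. ∎

### The pair distribution

Write the pair density, which is radial, as $\langle\sum_{i<j}\delta(\mathbf r-\mathbf r_{ij})\rangle=f(r)^2n(r)$. Set

$$J(a)=4\pi a^2f(a)^2n'(a),\qquad I(a)=\int_{r<a}f^2.$$

**Lemma 2.** For every bound cluster there is a number $L\in[0,CN]$ such that

$$|J(a)-L\,I(a)|\leqslant CN(a+\varepsilon)^{21/20}\qquad(0<a\leqslant\ell/4).\tag{S7}$$

*Proof.* **Step 1: isolating a pair.** Let $\mathbf r$ and $X$ be the relative position and midpoint of particles 1 and 2, and let $Z=(x_3,\dots,x_N)$. The function $u=\psi_N/f(r)$ solves

$$-2f^{-2}\nabla_r\!\cdot\!(f^2\nabla_ru)+\mathcal Ku+Vu=0,\qquad\mathcal K=-\tfrac12\Delta_X+H_{N-2}+E_2-E_N.\tag{S8}$$

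Here $V$ contains all interactions between the pair and the other particles. Norms in Steps 1–3 use the measure $f^2\,d^3r\,dX\,dZ$, modulo translations.

Suppose $r<\ell$. If a third particle $k$ is within $\ell$ of particle 1 or 2, then $W_{12k}\geqslant e^{c/\varepsilon^2}$. Together with (S5), this gives

$$V\geqslant\tfrac12\sum_kW_{12k}-1.\tag{S9}$$

Let $\Omega(Z)>0$ be a translation-invariant solution of $H_{N-2}\Omega=E_{N-2}\Omega$, and put $\mu=E_{N-2}+E_2-E_N\geqslant0$. Then

$$\mathcal K=\mathcal D^*\mathcal D,\qquad\mathcal D=\big(\nabla_X/\sqrt2,\ \nabla_Z-\nabla_Z\ln\Omega,\ \sqrt\mu\big).$$

The product rule reads $\mathcal D(\zeta u)=\zeta\mathcal Du+u\,\partial\zeta$, with $\partial\zeta=(\nabla_X\zeta/\sqrt2,\nabla_Z\zeta,0)$. Multiplying (S8) by $u$ and integrating gives

$$J(a)=\sum_{\rm pairs}\int_{r<a}f^2\big(2|\nabla_ru|^2+|\mathcal Du|^2+Vu^2\big).\tag{S10}$$

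**Step 2: the pair near the wall.** Define

$$D=\sqrt{3/2}\,R,\qquad d_k=|x_k-X|-D,\qquad d=\min_{k\geqslant3}d_k,$$

$$\xi=r/\sqrt2,\qquad z=\sqrt2\,(d+\varepsilon+r^2/D),\qquad s=(\xi^2+z_+^2)^{1/2}.$$

Let $\hat s=\min(\max(s,\varepsilon),s_*)$, with a small constant $s_*<\ell/4$ chosen below.

We have $\rho_{12k}^2=r^2/2+\frac23(D+d_k)^2$. If $z\leqslant\varepsilon$, the nearest particle therefore has

$$\rho_{12k}^2\leqslant R^2+\tfrac12r^2+\tfrac23Dd\leqslant R^2-c\varepsilon.$$

By (S9), $V\geqslant e^{c/\varepsilon}$ there.

We claim a Hardy inequality for $w$ supported in $r<\ell$:

$$\int_{s<s_*}\frac{f^2w^2}{\hat s^2}\leqslant(1+Cs_*)\,\mathcal E[w],\qquad\mathcal E[w]=2\|\nabla_rw\|^2+\|\mathcal Dw\|^2+\|(V+1)^{1/2}w\|^2.\tag{S11}$$

First suppose that $w=0$ for $z\leqslant0$. Fix $Z$ and the direction of $\mathbf r$. Let $X$ move along a ray from some $x_k$, inside the Voronoi cell of $x_k$. For $z>0$ and $s<s_*$, the measure is proportional to $Y^2\,d\xi\,dz$ up to a factor $1+O(s_*)$. Up to such a factor, we also have

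$$2(\partial_rw)^2+\tfrac12(\partial_dw)^2=(\partial_\xi w)^2+(\partial_zw)^2.$$

On a circle of constant $s$, the part inside the cell is an arc of angle at most $\pi/2$ that ends at $z=0$. Since $w$ vanishes at that end, Wirtinger's inequality $\int w^2d\vartheta\leqslant\int(\partial_\vartheta w)^2d\vartheta$ holds on every subarc ending there. The weight $Y^2$ increases toward that end, so it is a positive superposition of indicator functions of such subarcs. This proves (S11) in this case.

For general $w$, use a quadratic partition of unity across $0<z<\varepsilon$. The localization error and the part in $z<\varepsilon$ each cost at most $C\varepsilon^{-2}w^2$, which is absorbed by $V\geqslant e^{c/\varepsilon}$.

Now take $\beta=11/20$ and $\Phi=\chi(r/\ell)\hat s^{-\beta}$. Identity (S1) becomes

$$\mathcal E[\Phi u]=\big\langle2|\nabla_r\Phi|^2+|\partial\Phi|^2+\Phi^2\big\rangle.$$

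Almost everywhere, $d$ depends only on $X$ and on one $x_k$, so $|\partial\Phi|^2=3(\partial_z\Phi)^2$. The integrand is therefore at most $(3\beta^2+Cs_*)\Phi^2/\hat s^2$ for $s<s_*$. Elsewhere it is bounded and supported in $r<\ell$. Since $3\beta^2<1$, we can fix $s_*$ so that (S11) absorbs the singular part. Hence

$$\int_{r<\ell/2}f^2\hat s^{-2\beta}\Big(|\nabla_ru|^2+|\mathcal Du|^2+|V|u^2+\frac{u^2}{\hat s^2}\Big)\leqslant CM,\tag{S12}$$

where we may take $M=\langle1_{r<\ell}(1+\sum_ke^{-d_k})^4\rangle$. By Lemma 1, the sum of $M$ over all pairs is at most $CN$.

**Step 3: the pair away from the wall.** Put

$$p=r+\varepsilon,\qquad\zeta=\chi(2r/\ell)\,[1-\chi(d/2p)],\qquad w=\zeta u.$$

Derivatives of $\zeta$ are $O(1/p)$. Where $\zeta\neq1$ and $r<\ell/2$, we have $\hat s\leqslant Cp$.

On the support of $\zeta$, all $d_k\geqslant p$, so $r_{1k},r_{2k}\geqslant D+d_k/2$. Thus $\rho_{12k}^2\geqslant R^2+cd_k$, and $\rho_{1kl}^2,\rho_{2kl}^2\geqslant R^2+c(d_k+d_l)$. On this support, therefore,

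$$|V|\leqslant e^{-c/\varepsilon}\Big(1+\sum_ke^{-d_k}\Big)^2.\tag{S13}$$

By (S8), for every test function $\phi$,

$$2\langle\nabla_r\phi,\nabla_rw\rangle+\langle\phi,(\mathcal K+1)w\rangle=\langle\phi,q_0\rangle+\langle(\mathcal K+1)^{1/2}\phi,q_1\rangle+\langle\nabla_r\phi,q_2\rangle,$$

where

$$q_0=\zeta(1-V)u-2\nabla_r\zeta\cdot\nabla_ru-\partial\zeta\cdot\mathcal Du,\qquad q_1=[\mathcal D(\mathcal K+1)^{-1/2}]^*(u\,\partial\zeta),\qquad q_2=2u\nabla_r\zeta.$$

The operator in brackets is a contraction that does not act on $\mathbf r$. Equations (S12) and (S13) give

$$B^2:=\|p^{1-\beta}q_0\|^2+\|p^{-\beta}q_1\|^2+\|p^{-\beta}q_2\|^2\leqslant CM.$$

**Step 4: a two-body estimate.** Diagonalize $\mathcal K+1$, with spectral values $k^2\geqslant1$. In this step $w$, $q_i$ and $B$ refer to a single spectral component, and norms are in $L^2(f^2d^3r)$.

We need two Hardy inequalities:

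$$\|p^{\beta-1}\phi\|\leqslant C\|p^\beta\partial_r\phi\|,\qquad\|p^{-1-\beta}(h-\bar h)\|_{r<a}\leqslant C\|p^{-\beta}h'\|_{r<a}.\tag{S14}$$

In the first, $\phi$ is supported in $r\leqslant1$. Since $\beta>1/2$, integration by parts proves it with measure $dr$ on each half-line $r>r_1$. Superposing half-lines then inserts the increasing weight $Y^2$.

In the second, $h$ is radial, $\bar h$ is its mean over $r<\varepsilon$, and $\varepsilon\leqslant a\leqslant1$. It follows from the Poincaré and trace inequalities on $r<\varepsilon$, where $f\asymp1/\varepsilon$, and integration by parts on $\varepsilon<r<a$.

The first inequality turns the equation for $w$ into

$$\big|2\langle\nabla\phi,\nabla w\rangle+k^2\langle\phi,w\rangle\big|\leqslant CB\big(\|p^\beta\nabla\phi\|+k\|p^\beta\phi\|\big).\tag{S15}$$

We now show that there is a number $A$ with

$$\|p^{-\beta}\nabla w\|+k\|p^{-\beta}(w-A1_{r<1/k})\|+k^{\beta+1/2}|A|\leqslant CB.\tag{S16}$$

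Split $w=w_0+w_\perp$ into its spherical mean and the remainder.

For $w_\perp$, test (S15) with $p^{-2\beta}w_\perp$. The centrifugal barrier gives $\sqrt2\,\|p^{-\beta}w_\perp/r\|\leqslant\|p^{-\beta}\nabla_{\rm ang}w_\perp\|$. The left side of (S15) is then at least

$$(2-\sqrt2\beta)\|p^{-\beta}\nabla w_\perp\|^2+k^2\|p^{-\beta}w_\perp\|^2.$$

Thus $w_\perp$ satisfies (S16) with $A=0$.

For $w_0$, test with $\omega^2w_0$, where $\omega=(p+1/k)^{-\beta}$. Since $|\omega'|\leqslant\beta k\omega$ and $2\beta^2<1$, we obtain

$$\|\omega w_0'\|+k\|\omega w_0\|\leqslant CB.\tag{S17}$$

If $k\varepsilon\geqslant1$, then $\omega\asymp p^{-\beta}$ and we take $A=0$.

If $k\varepsilon<1$, (S17) settles the region $r>1/k$ and gives $\|w_0\|_{r<1/k}\leqslant Ck^{-1-\beta}B$. Let $\Xi=\|p^{-\beta}w_0'\|_{r<1/k}$, and test with

$$\phi(r)=-1_{r<1/k}\int_r^{1/k}p^{-2\beta}w_0'.$$

By (S14), $\|p^{\beta-1}\phi\|\leqslant C\Xi$. Since $p\leqslant2/k$ on the support, $k\|p^\beta\phi\|\leqslant C\Xi$ and $k^2|\langle\phi,w_0\rangle|\leqslant CB\Xi$. Equation (S15) gives $\Xi\leqslant CB$.

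Take $A=\bar w_0$. The second inequality in (S14) gives $k\|p^{-\beta}(w_0-A)\|_{r<1/k}\leqslant CB$. It follows that $|A|\,I(1/k)^{1/2}\leqslant Ck^{-1-\beta}B$. Since $I(1/k)\geqslant c/k$, this completes (S16).

**Step 5: summation.** Since $k\geqslant1$ and $\beta>1/2$, (S16) implies

$$k|A|\leqslant CB,\qquad\|\nabla w\|_{r<a}+k\|w-A\|_{r<a}\leqslant C(a+\varepsilon)^\beta B.$$

For $a>1/k$ we used $k|A|\sqrt a\leqslant Ca^\beta B$. With $I(a)\leqslant Ca$, we get

$$\int_{r<a}f^2\big[2|\nabla w|^2+(k^2-1)w^2\big]=(k^2-1)A^2I(a)+O\big((a+\varepsilon)^{\beta+1/2}B^2\big).$$

Integrate over the spectrum, sum over pairs, and let $L$ be the resulting total of $(k^2-1)A^2$. It remains to compare with (S10). By (S12), the region $\zeta\ne1$ contributes $O(N(a+\varepsilon)^{2\beta})$. By (S13), the term $Vu^2$ elsewhere contributes $O(Ne^{-c/\varepsilon})$. This proves (S7). ∎

### The NLO matrix elements

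Cut off $\eta$ smoothly before $r=\ell/4$, at a cost $O(Ne^{-c/\varepsilon^2})$ by Lemma 1. Equation (S2) then gives $P_N=-2\int\eta'J\,dr$ up to that error. Inserting (S7) yields the Werner–Castin-type relation

$$P_N=-2\pi bL+O(N\varepsilon^{1/20}).\tag{S18}$$

For $\varepsilon\leqslant a\leqslant\ell/4$, we have $I(a)/(4\pi a^2f^2)=a+O(\varepsilon+a^2)$. Integrating (S7) gives

$$n(a)=n(\varepsilon)+\tfrac12La^2+O\big(N\varepsilon a+Na^{41/20}\big).\tag{S19}$$

For $a<\varepsilon$, it gives $|n(a)-n(\varepsilon)|\leqslant CN\varepsilon^3/a$. Averaging (S19) over a fixed shell and using Lemma 1 shows that $n(\varepsilon)\leqslant CN$.

Next, $|\partial_\kappa v|\leqslant C\varepsilon^{-1}e^{-\tau^2/4}$ and $\int f^2\partial_\kappa v=-4\kappa\int f^2=-8\pi+O(\varepsilon)$. Hence

$$\Big\langle\sum\partial_\kappa v\Big\rangle=-8\pi n(\varepsilon)+O(N\varepsilon).$$

By scaling, $rv'=-2v-\varepsilon\partial_\varepsilon v+\kappa\partial_\kappa v$. Also, $\rho W'=(2\ln W-R^2/\varepsilon^2)W$. The virial theorem therefore reads

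$$R^2T_N=\kappa\Big\langle\sum\partial_\kappa v\Big\rangle-2E_N-\varepsilon P_N+2\Big\langle\sum W(1+\ln W)\Big\rangle.$$

Splitting at $W=\varepsilon^{\pm10}$ gives

$$W(1+|\ln W|)\leqslant C\ln(1/\varepsilon)\,W+\varepsilon^8W^2+C\varepsilon^4e^{-\rho}.$$

By Lemma 1, the last term of the virial identity is at most $C\varepsilon^2\ln(1/\varepsilon)T_N+CN\varepsilon^4$ in modulus. Thus $T_N\leqslant CN$, and

$$R^2T_N=-8\pi\kappa\,n(\varepsilon)-2E_N+O(N\varepsilon),\qquad\Big\langle\sum W|\ln W|\Big\rangle\leqslant CN\varepsilon^2\ln\frac1\varepsilon.\tag{S20}$$

### The limiting state

**Lemma 3.** Fix $N$. Let $\varepsilon\to0$ along a sequence with $R\to R_0$ and $\Sigma_N-E_N\geqslant c$. Then $\psi_N$ converges in $L^2$, and locally in $H^1$ away from the planes $r_{ij}=0$. For given $\kappa$ and $N$, the limit depends only on $R_0$. It is positive on $\mathcal O=\{\text{all }\rho_{ijk}>R_0\}$ and vanishes outside.

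*Proof.* Constants may depend on $N$ here. Outside a large ball, the HVZ partition of unity gives $H_N\geqslant\Sigma_N-c/2$ uniformly in $\varepsilon$. Indeed, its localization error does not involve $\varepsilon$, and the attraction between distant clusters is uniformly small. By (S1), no probability escapes to infinity. By (S19) and the bound following it, none concentrates on the planes.

Equation (S3) bounds $\psi_N/F$ in $H^1$ and bounds $\langle\sum W\rangle$. A subsequence of $\psi_N$ therefore converges in $L^2$ to some $F_0u$, with $u=0$ outside $\mathcal O$. Here $F_0$ and $U_0$ are the limits of $F$ and $U$. Lower semicontinuity gives

$$\mathcal Q[u]:=\int F_0^2\Big(|\nabla u|^2+\sum U_0\,u^2\Big)\leqslant\liminf E_N.$$

Conversely, let $\tilde u$ vanish outside $\mathcal O$, with $\|F_0\tilde u\|=1$ and $\mathcal Q[\tilde u]<\infty$. Use $\tilde u(\cdot/\lambda)$ with $\lambda>1$ as a trial function in (S3). On its support $\widetilde W\to0$ uniformly, and $F\leqslant CF_0$. Dominated convergence, followed by $\lambda\downarrow1$, gives $\limsup E_N\leqslant\mathcal Q[\tilde u]$.

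Hence $u$ is a minimizer. The weighted gradient norms converge, which gives strong convergence of the gradients.

The set $\mathcal O$ with the planes removed is connected, since any configuration can be dilated to a dilute one. The modulus of a minimizer is again a minimizer, and it is positive on this set by the strong maximum principle. The nonnegative minimizer is therefore unique. ∎

Lemma 3 implies

$$T_3\geqslant c>0.\tag{S21}$$

To see this, suppose that $T_3\to0$ along a sequence with $R\to R_0$. The trimer stays bound by calibration. Let $\mathbf a$ be a smooth vector field supported near a point of the wall, away from the planes, and pointing along the normal $\mathbf n$ into $\mathcal O$. The local virial identity is

$$\Big\langle\mathbf a\cdot\nabla\Big(W+\sum v\Big)\Big\rangle=\int\Big(2\,\partial_ia_j\,\partial_i\psi_3\,\partial_j\psi_3-\tfrac12\psi_3^2\,\Delta\nabla\!\cdot\!\mathbf a\Big).$$

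The left side is at most $CT_3+o(1)$ in modulus. By Lemma 3 and integration by parts, the right side tends to $-\oint(\mathbf a\cdot\mathbf n)|\partial_{\mathbf n}(F_0u)|^2$. This is nonzero by Hopf's lemma, a contradiction.

### Proofs of Theorems 1 and 2

Equations (S18), (S20) and (S21) give $|S_N|\leqslant CN$. For a bound cluster, the Hellmann–Feynman theorem gives

$$\partial_\varepsilon E_N\big|_R=P_N-\frac2\varepsilon\Big\langle\sum W\ln W\Big\rangle,\qquad\partial_RE_N=RT_N.$$

Holding $E_3$ fixed gives $dR/d\varepsilon=-\partial_\varepsilon E_3|_R/(RT_3)$. This is bounded, so $R$ converges. The chain rule and (S20) then give (6).

If a cluster is unbound at $\varepsilon_1$, then $E_N(\varepsilon_1)$ is a sum of energies of bound clusters. The same sum bounds $E_N$ from above near $\varepsilon_1$, so the derivatives agree whenever $E_N$ is differentiable at $\varepsilon_1$. Since $E_N$ is locally Lipschitz, $|dE_N/d\varepsilon|\leqslant CN$ almost everywhere, for all $N$. With Lemma 1, this proves Theorem 1.

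Now let the cluster stay bound, and let $\bar n(a)$ be the average of $n$ over $[a,2a]$. By Lemma 3, $\bar n(a)$ converges for each fixed $a>0$. Equation (S19) gives

$$\bar n(2a)-\bar n(a)=\tfrac72La^2+O\big(N\varepsilon a+Na^{41/20}\big).$$

Thus $\limsup L-\liminf L\leqslant CNa^{1/20}$ for every small $a$, so $L$ converges. By (S19), $n(\varepsilon)$ converges as well. Equations (S18) and (S20) then show that $P_N$ and $T_N$ converge, and so do $P_3$ and $T_3$. Hence $S_N$ converges. Integrating (6) completes Theorem 2. ∎

## The four-body force

We prove Theorem 3. Only a ratio matters, so normalize $G=\prod_\alpha W_\alpha^{3/4}$, where $\alpha$ runs over the four triples of a quadruple. In the relative configuration space of four particles, put

$$\mathcal N_\delta=\{|\rho_\alpha-R|<\delta\ \text{ for all }\alpha\},\qquad\mathfrak d=\min_\alpha\rho_\alpha-R.$$

### A subsolution

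Suppose all four $\rho_\alpha$ equal $R$. The particles are then equidistant from their center of mass, and $\sum_jr_{ij}^2=3R^2$ for each $i$. We can therefore fix $\delta$ small enough that in $\mathcal N_{3\delta}$ each particle $i$ has a partner $j$ with $r_{ij}\leqslant1.1R$.

A fifth particle $k$ within $\ell$ of $i$ then has $\rho_{ijk}^2<0.9R^2$. By (S5), the interaction between the four particles and all the others is at least $-1$ in $\mathcal N_{3\delta}$.

Let $N\Psi^2$ be the density of quadruples in $\psi_N$, so that $\Gamma_N=N\int G\Psi^2$. Multiply the Schrödinger equation by $\psi_N$ and integrate over $x_5,\dots,x_N$. Using $H_{N-4}\geqslant E_N$ and the Cauchy–Schwarz inequality, as in Ref. [13], we obtain

$$(H_4-1)\Psi\leqslant0\quad\text{in }\mathcal N_{3\delta}.$$

Lemma 1 gives $\int_{\mathcal N_{3\delta}}\Psi^2\leqslant C$.

### Comparison with the tetramer

We use the following known results [14,15]. Consider $-F^{-2}\nabla\cdot(F^2\nabla)$ plus a bounded potential, where $F^2$ is a Muckenhoupt $A_2$ weight. On small balls, positive solutions obey Harnack's inequality. Nonnegative subsolutions are bounded on the ball of half the radius by a constant times their weighted quadratic mean. The constants depend only on the dimension, the $A_2$ constant and the bound on the potential.

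These constants are uniform here. Where $\mathfrak d>-3\delta$, pairs closer than $\ell$ are disjoint. Locally, after relabeling, $F^2\asymp(r_{12}+\varepsilon)^{-2}(r_{34}+\varepsilon)^{-2}$, which is $A_2$ uniformly in $\varepsilon$.

For $\mathfrak d>0$, all $W_\alpha\leqslant1$. Dilating a configuration joins it to $\mathfrak d=3\delta$ by a chain of $O(1+|\ln\mathfrak d|)$ Harnack balls. At the end of the chain, $\psi_4/F\geqslant c$ by Lemma 3 and Harnack's inequality. Hence, for some $\gamma>0$,

$$\psi_4/F\geqslant c\,\mathfrak d^\gamma\quad\text{in }\mathcal N_{3\delta}\cap\{\mathfrak d>0\}.\tag{S22}$$

We claim that

$$\Psi\leqslant C\psi_4+Ce^{-c/\sqrt\varepsilon}\quad\text{in }\mathcal N_\delta.\tag{S23}$$

The proof adapts the box argument for boundary Harnack inequalities [16]. Add a dummy coordinate $y$ and put $\widetilde\Psi=\Psi e^{y\sqrt{1-E_4}}$. This is a subsolution of $H_4-\partial_y^2-E_4$, an operator that annihilates $\psi_4$. For each $K\geqslant0$, the function $h_K=(\widetilde\Psi-K\psi_4)_+/F$ therefore obeys

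$$-F^{-2}\nabla\!\cdot\!(F^2\nabla h_K)+\Big(\sum W-C\Big)h_K\leqslant0.\tag{S24}$$

If $w$ is supported in $\mathcal N_{3\delta}\cap\{\mathfrak d<d\}$ with $\varepsilon\leqslant d\leqslant\delta$, then

$$\int F^2\Big(|\nabla w|^2+\sum W\,w^2\Big)\geqslant cd^{-2}\int F^2w^2.\tag{S25}$$

For $-\varepsilon<\mathfrak d<d$, this is the one-dimensional Poincaré inequality along dilation rays, on which $F$ varies by a bounded factor. For $\mathfrak d<-\varepsilon$, it follows from $\sum W\geqslant e^{c/\varepsilon}$.

Take concentric balls $\mathcal B_j$ of radius $\frac\delta2(1+2^{-j})$, centered in $\mathcal N_\delta\times\{0\}$. Set

$$d_j=4^{-j}d_*,\qquad K_j=(1-2^{-j})K,\qquad M_j=\sup_{\mathcal B_j}h_{K_j},\qquad\theta=\tfrac12\,4^{-\gamma}.$$

The subsolution bound gives $M_0\leqslant C_0$. Suppose that $M_j\leqslant C_0\theta^j$ and $d_j\geqslant\varepsilon$. If $Kd_*^\gamma$ is large enough, (S22) shows that $h=h_{K_{j+1}}$ vanishes on $\mathcal B_j\cap\{\mathfrak d\geqslant d_j\}$.

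Test (S24) with $\Phi^2h$, where $\Phi=\exp[c'\operatorname{dist}(\cdot,\mathcal B_j^{\,c})/d_j]-1$. For small $c'$ and $d_*$, (S25) gives $\int F^2\Phi^2h^2\leqslant C\int_{\mathcal B_j}F^2h^2$. The subsolution bound then yields

$$M_{j+1}\leqslant C^{j+1}e^{-c2^j/d_*}M_j.$$

Choose $d_*$ so that this factor is at most $\theta$ for all $j$, and then choose $K$. The induction closes. At the last $j$ with $d_j\geqslant\varepsilon$, we have $2^j\geqslant c/\sqrt\varepsilon$, so $M_{j+1}\leqslant Ce^{-c/\sqrt\varepsilon}$. Since $F\leqslant C\varepsilon^{-2}$ in $\mathcal N_\delta$, this proves (S23).

### Proof of Theorem 3

Consider the ball of radius $\varepsilon^2/2$ around a regular tetrahedron with $\rho_\alpha=R+\varepsilon^2$. On it $G\geqslant c$, so (S22) gives $\Gamma_4\geqslant c\,\varepsilon^{18+4\gamma}$.

Let $\mathcal W=\exp(\varepsilon^{-1/4})$, and split $\Gamma_N/N=\int G\Psi^2$ into three regions.

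1. All $W_\alpha\leqslant\mathcal W$, inside $\mathcal N_\delta$. By (S23), the contribution is at most $C\Gamma_4+C\mathcal W^3e^{-c/\sqrt\varepsilon}$.
2. All $W_\alpha\leqslant\mathcal W$, outside $\mathcal N_\delta$. Then $\rho_{\max}\geqslant R+\delta$ and $G\leqslant e^{-c/\varepsilon^2}e^{-\rho_{\max}}$. By Lemma 1, the contribution is at most $Ce^{-c/\varepsilon^2}$.
3. Some $W_\alpha>\mathcal W$. Then $G\leqslant C\mathcal W^{-1}e^{-\rho_{\max}}\max_\alpha W_\alpha^4$. The Cauchy–Schwarz inequality and Lemma 1 with $k=8$ bound the contribution by $C\mathcal W^{-1}\varepsilon^{-14}$.

All error terms vanish faster than any power of $\varepsilon$, so they are $o(\Gamma_4)$. Hence $\Gamma_N\leqslant CN\Gamma_4$. Inserting this in (5) and using Theorems 1 and 2 gives $|E_N^{\rm NLO}|\leqslant CN$. ∎
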